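\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ld}{l_1^{\downarrow}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Fragmentations with a large initial mass:\\ a short proof of Haas' limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haas proved that, as the initial mass of a fragmentation tends to infinity, the particles other than the largest converge to a fragmentation with immigration, jointly with the mass lost by the largest. We give a short proof in the original generality. Dominated convergence gives the limit at fixed times. A first moment bound, uniform in the initial mass, then gives Skorohod convergence through Aldous' criterion. The proof involves no matching of jump times, no regular variation and no use of Kesten's theorem.
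\end{abstract}

\textbf{A.M.S. Classification.} 60J25, 60F17.

\section{Introduction and main result}

In a fragmentation process, particles break up independently, at a rate determined by their mass. A standard example is obtained by cutting the Brownian continuum random tree at increasing heights \cite{B02}. When the mass of this tree becomes large, one sees near the root an infinite spine carrying finite trees \cite{A91}: one huge particle persists and supplies the system with smaller ones. Haas \cite[Theorem 5]{H07} showed that this picture holds for general splitting rates, and our purpose is to reprove that theorem. The limiting objects have since appeared as scaling limits of infinite Markov branching trees \cite{P17}.

The proof in \cite{H07} constructs versions of the processes that converge almost surely in the Skorohod topology. This requires following them along every convergent sequence of times and deciding on which side of each jump the sequence falls. We prove convergence only at a fixed time. The ages of the immigrants at that time are those of a Poisson process, so they avoid any Lebesgue-null set, and the jumps can be ignored. Tightness is then a separate and short matter.

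For tightness we follow Berzunza Ojeda, Holmgren and Janson \cite{BHJ}, who apply Aldous' criterion to the sums of the $k$ largest masses by comparing each particle with its largest descendant. Their results concern the product topology, or the $l_1$ topology when mass is conserved. Here the initial mass diverges and mass may be lost. We deal with the first point by Lemma \ref{uniform}, and with the second by adding the mass of dust as a coordinate.

Subsection 1.1 recalls the processes and Subsection 1.2 states the theorem, which is proved in Section 2. The Appendix gives a short proof that the total mass is continuous.

\subsection{Fragmentations, without and with immigration}

\subsubsection{$(\tau,\nu)$-fragmentations}

Let $\ld$ be the set of non-increasing summable sequences of non-negative numbers, with the distance given by the $l_1$ norm $|\cdot|$. Decreasing rearrangement, written $\{\cdot\}^\downarrow$, does not increase $l_1$ distances. By Scheff\'e's lemma, convergence in $\ld$ amounts to convergence of each term and of the sum.

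We keep the standing assumptions of \cite{H07}:
\begin{itemize}
\item $\nu$ is a non-zero measure on $\{\bs\in\ld:|\bs|=1,\ s_1<1\}$ that integrates $1-s_1$;
\item $\tau:(0,\infty)\to(0,\infty)$ is continuous, and monotone on some interval $(0,x_0]$.
\end{itemize}
In a $(\tau,\nu)$-fragmentation, a mass $a$ is replaced by $as_1,as_2,\dots$ at rate $\tau(a)\nu(\dd\bs)$.

\medskip\noindent\textbf{Construction.}
Let $(O(r),r\ge0)$ be a homogeneous interval fragmentation with dislocation measure $\nu$ and no erosion \cite{B01,B02}. This is a decreasing family of open subsets of $(0,1)$ whose components split independently, in proportions $\bs$, at rate $\nu(\dd\bs)$. Write $\lambda_x(r)$ for the length of the component of $O(r)$ containing $x$. If $U$ is uniform on $(0,1)$ and independent of $O$, then $-\log\lambda_U$ is a subordinator with no killing, no drift and a non-zero L\'evy measure \cite{B01}. In particular, a.s. for almost every $x$, the function $\lambda_x$ is positive and tends to $0$. For such $x$ and for $a>0$, put
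\begin{equation}\label{clock}
A_x^a(r):=\int_0^r\frac{\dd q}{\tau(a\lambda_x(q))},\qquad \zeta_x^a:=A_x^a(\infty),
\end{equation}
and let $T_x^a$ be the inverse of $A_x^a$, defined on $[0,\zeta_x^a)$. At time $t<\zeta_x^a$, the particle containing $x$ is its component in $O(T_x^a(t))$, and has mass
\[
X_x(a,t):=a\lambda_x(T_x^a(t)).
\]
For $t\ge\zeta_x^a$ the point $x$ is dust and $X_x(a,t):=0$.

Let $F^{(a)}(t)$ be the ranked sequence of masses at time $t$. The c\`adl\`ag $\ld$-valued Markov process $F^{(a)}$ is the $(\tau,\nu)$-fragmentation started from $a$ \cite{H03,H07}. It has the \emph{fragmentation property}: given the past, the particles present at a fixed time evolve as independent $(\tau,\nu)$-fragmentations started from their masses. All these processes are built from the same $O$. We write $F(a,t):=F^{(a)}(t)$ for the resulting random field, and set $F(a,t):=\mathbf 0$ if $a=0$ or $t<0$.

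\medskip\noindent\textbf{Loss of mass.}
For $t\ge0$ the total mass is
\begin{equation}\label{mass}
|F(a,t)|=a\int_0^1\ind{\zeta_x^a>t}\,\dd x .
\end{equation}
The next statement is Proposition 2 of \cite{H07}. We reprove it in the Appendix.

\begin{proposition}\label{dust}
For each $a>0$, the function $t\mapsto|F(a,t)|$ is a.s. continuous on $[0,\infty)$.
\end{proposition}

\subsubsection{$(\tau,\nu,I)$-fragmentations with immigration}

Suppose that groups of particles $\bv^i\in\ld$ arrive at times $t_i\ge0$, with finite total mass in each bounded time interval. Let $F^{i,j}$, $i,j\ge1$, be independent copies of the field $F$, independent of the arrivals. The mass that has arrived by time $t$ and the state of the system are
\begin{equation}\label{system}
\sigma(t):=\sum_{t_i\le t}|\bv^i|,\qquad
G(t):=\bigl\{F^{i,j}_k(v^i_j,t-t_i):i,j,k\ge1\bigr\}^\downarrow .
\end{equation}
Both are c\`adl\`ag, by dominated convergence.

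Put $w(\bs):=|\bs|\wedge1$ and let $I$ be a measure on $\ld\setminus\{\mathbf0\}$ with $\langle I,w\rangle<\infty$. When the arrivals are the atoms $(r_i,\bu^i)$ of a Poisson process with intensity $\dd r\otimes I$, the pair \eqref{system} is denoted by $(\sigma_I,FI)$, and $FI$ is called the $(\tau,\nu,I)$-fragmentation with immigration. Its mass of dust is
\begin{equation}\label{limitdust}
\sigma_I(t)-|FI(t)|=\sum_{i,j}\ind{r_i\le t}\bigl(u^i_j-|F^{i,j}(u^i_j,t-r_i)|\bigr).
\end{equation}
This is a.s. continuous in $t$: each term is continuous by Proposition \ref{dust}, and the series converges locally uniformly.

\subsection{Main result: the limit of $F^{(m)}$}

For $m>0$, let $\nu_m$ be the image of $\nu$ under $\bs\mapsto(ms_2,ms_3,\dots)$, and put $I_m:=\tau(m)\nu_m$.

\begin{theorem}[Haas]\label{main}
Suppose that $0<\langle I,w\rangle<\infty$ and that, as $m\to\infty$,
\begin{equation}\label{hyp}
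\langle I_m,f\rangle\to\langle I,f\rangle\quad\text{for every continuous $f$ on $\ld$ with }0\le f\le w.
\end{equation}
Then
\[
\bigl(m-F_1^{(m)},(F_2^{(m)},F_3^{(m)},\dots)\bigr)\overset{\mathrm{law}}{\longrightarrow}(\sigma_I,FI)
\]
for the Skorohod topology on c\`adl\`ag paths in $\mathbb R^+\times\ld$.
\end{theorem}

The hypothesis stated in \cite{H07} is that \eqref{hyp} holds uniformly in $f$. We do not need the uniformity.

\medskip\noindent\textbf{Remark.}
As observed in \cite{H07}, the subordinator $\sigma_I$ is then stable. Indeed, let $\phi$ be its Laplace exponent and let $g(q):=\int(1-e^{-q(1-s_1)})\nu(\dd\bs)$. By \eqref{hyp}, $\phi(q)/\phi(1)=\lim_m g(qm)/g(m)$. This function of $q$ is multiplicative and increasing, so it equals $q^\gamma$. Finally $0<\gamma<1$, because $\phi(0+)=0$ and $\phi(q)=o(q)$ at infinity. The proof below does not use this fact.

\section{Proof}

We assume \eqref{hyp} throughout this section. We shall use Aldous' criterion \cite{A78} in the form given by \cite[Theorems 16.10 and 16.11]{K}.

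\begin{lemma}\label{aldous}
Let $Y^n,Y$ be c\`adl\`ag processes in a complete separable metric space $(\mathcal E,\rho)$, and suppose that the finite-dimensional laws of $Y^n$ converge to those of $Y$. Suppose also that $\rho(Y^n(S_n),Y^n(S_n+h_n))\to0$ in probability whenever the $S_n$ are uniformly bounded stopping times of the $Y^n$ and the $h_n$ are positive constants tending to $0$. Then $Y^n\to Y$ in law for the Skorohod topology.
\end{lemma}

Define
\[
\psi(x):=\int\bigl(x(1-s_1)\wedge1\bigr)\,\nu(\dd\bs),\qquad c(x):=\tau(x)\psi(x)=\langle I_x,w\rangle .
\]
The function $c$ is locally bounded on $(0,\infty)$, and by \eqref{hyp} it tends to $c(\infty):=\langle I,w\rangle\in(0,\infty)$. Hence
\[
K_\varepsilon:=\sup_{x\ge\varepsilon}c(x)<\infty\quad\text{for all }\varepsilon>0.
\]
Moreover $x/m\le\psi(x)/\psi(m)\le1$ for $0<x\le m$. So for every constant $C$, as $m\to\infty$,
\begin{equation}\label{ratio}
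\frac{\tau(m)}{\tau(x)}=\frac{c(m)}{c(x)}\,\frac{\psi(x)}{\psi(m)}\longrightarrow1\quad\text{uniformly in }x\in[m-C,m].
\end{equation}

\subsection{Description along a spine}

As in \cite{H07}, mark the initial particle, and pass the mark to the largest piece whenever the marked particle splits. In the Poissonian construction of homogeneous fragmentations \cite{Be,B01}, the dislocations of the marked particle form a Poisson process with intensity $\dd r\otimes\nu$. Given this process, the unmarked pieces evolve as independent homogeneous fragmentations. The clocks \eqref{clock} are additive along lines of descent, so after the time change a piece released with mass $v$ evolves as $F^{(v)}$.

Start from mass $m$, divide the times of the Poisson process by $\tau(m)$, and record each dislocation $\bs$ as $\bz=(ms_2,ms_3,\dots)$, so that $s_1=1-|\bz|/m$. This gives a Poisson process $(r_i,\bz^{i,m})$ with intensity $\dd r\otimes I_m$. Set
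\[
L_m(r):=m\prod_{r_i\le r}\Bigl(1-\frac{|\bz^{i,m}|}{m}\Bigr),\qquad
B_m(r):=\int_0^r\frac{\tau(m)}{\tau(L_m(q))}\,\dd q .
\]
The marked particle has mass $L_m(r)$ at time $B_m(r)$. At time $t_i^m$ it releases the group $\bv^{i,m}$, where
\[
t_i^m:=B_m(r_i),\qquad \bv^{i,m}:=\frac{L_m(r_i-)}{m}\,\bz^{i,m},
\]
and it loses mass in no other way. Let $(\sigma_m,G_m)$ be the pair \eqref{system} built from these arrivals. Then, as processes,
\begin{equation}\label{spine}
F^{(m)}\overset{\mathrm{law}}{=}\{m-\sigma_m,\ G_m\}^\downarrow .
\end{equation}

This description shows that a particle of any size loses little mass in a short time.

\begin{lemma}\label{uniform}
As $h\downarrow 0$, $\ \omega(h):=\sup_{m>0}E\bigl[(m-F_1^{(m)}(h))\wedge1\bigr]\to0$.
\end{lemma}

\begin{proof}
By \eqref{spine} it suffices to bound $E[\sigma_m(h)\wedge1]$. The $|\bv^{i,m}|$ are the sizes of the jumps of the non-increasing function $L_m\ge0$, so those with $L_m(r_i-)<\varepsilon$ add up to at most $\varepsilon$. The compensation formula, applied to the others, gives
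\begin{align*}
E[\sigma_m(h)\wedge1]
&\le\varepsilon+E\sum_i\ind{B_m(r_i)\le h,\ L_m(r_i-)\ge\varepsilon}\,\bigl(|\bv^{i,m}|\wedge1\bigr)\\
&=\varepsilon+E\int_0^\infty\ind{B_m(r)\le h,\ L_m(r)\ge\varepsilon}\,\tau(m)\psi(L_m(r))\,\dd r
\ \le\ \varepsilon+K_\varepsilon h,
\end{align*}
because $\tau(m)\psi(L_m(r))\,\dd r=c(L_m(r))\,\dd B_m(r)$. Let $h\to0$, then $\varepsilon\to0$.
\end{proof}

\subsection{Continuity in the initial mass}

The next lemma starts from the convergence of the clocks, as does Lemma 12 of \cite{H07}, but it is only needed at almost every time.

\begin{lemma}\label{cont}
Fix $a\ge0$. For Lebesgue-almost every $t\in\mathbb R$, the field $F:\mathbb R^+\times\mathbb R\to\ld$ is a.s. continuous at $(a,t)$.
\end{lemma}

\begin{proof}
Continuity always holds when $t<0$, and also when $a=0$ since $|F(b,s)|\le b$. Let $a>0$.

We first check that $b\mapsto\zeta_U^b\in(0,\infty]$ is a.s. continuous at $a$. If $\tau$ is non-decreasing near $0$, then $\zeta_U^b=\infty$ for all $b$. Otherwise,
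\begin{equation}\label{dom}
\frac1{\tau(b\lambda_U(r))}\le\frac1{\tau(b'\lambda_U(r))}\quad\text{when }b\le b'\text{ and }b'\lambda_U(r)\le x_0 ,
\end{equation}
so the events $\{\zeta_U^b<\infty\}$ decrease with $b$. By the Markov property, their probabilities satisfy $p(b)=E[p(b\lambda_U(r))]$. Letting $r\to\infty$ gives $p(b)=p(0+)$ for all $b$. Thus a.s. either $\zeta_U^{2a}<\infty$ or $\zeta_U^a=\infty$. Continuity at $a$ follows from \eqref{dom} and dominated convergence in the first case, and from Fatou's lemma in the second.

Next, $A_U^b(r)\to A_U^a(r)$ as $b\to a$ for each finite $r$, and $A_U^a$ is strictly increasing. Hence $T_U^b(s)\to T_U^a(t)$ as $(b,s)\to(a,t)$, whenever $0<t<\zeta_U^a$. It follows that a.s. both $X_U(b,s)$ and $\ind{\zeta_U^b>s}$ are continuous at $(a,t)$ for all $t>0$ outside the countable set
\[
\{\zeta_U^a\}\cup\{A_U^a(r):\lambda_U\text{ jumps at }r\}.
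\]
By Fubini's theorem, for almost every $t>0$, a.s. the same continuity holds with $U$ replaced by almost every $x$. Apply bounded convergence to \eqref{mass} and to
\[
\#\{k:F_k(b,s)>\varepsilon\}=b\int_{\{x:\,X_x(b,s)>\varepsilon\}}\frac{\dd x}{X_x(b,s)},
\]
for each $\varepsilon>0$ that is not a term of $F(a,t)$. This shows that the sum and each term of $F(b,s)$ converge to those of $F(a,t)$.
\end{proof}

\subsection{Convergence at fixed times}

\begin{lemma}\label{fdd}
The convergence in Theorem \ref{main} holds for finite-dimensional laws.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence $m\to\infty$. We twice use dominated convergence with dominating functions that depend on $m$ and converge, together with their integrals.

\textbf{1. Coupling.} By \eqref{hyp}, the probability measures $wI_m/c(m)$ converge weakly to $wI/c(\infty)$. By Skorohod's representation theorem they are the laws of variables $Z_m$ and $Z_\infty$ on some space $(\Omega',P')$, with $Z_m\to Z_\infty$ a.s. On $\Omega'\times(0,\infty)$, equipped with $\mu:=P'\otimes\dd y$, define for $m\le\infty$
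\[
\Phi_m:=Z_m\,\ind{y\,w(Z_m)<c(m)} .
\]
Away from $\mathbf0$, the image of $\mu$ under $\Phi_m$ is $I_m$, where $I_\infty:=I$. We have $\Phi_m\to\Phi_\infty$ $\mu$-a.e., and $|\Phi_m-\Phi_\infty|\wedge1\le w(\Phi_m)+w(\Phi_\infty)$, with $\int w(\Phi_m)\,\dd\mu=c(m)\to c(\infty)$. Therefore $\int(|\Phi_m-\Phi_\infty|\wedge1)\,\dd\mu\to0$. Pass to a subsequence along which these integrals are summable.

Take one Poisson process $(r_i,e_i)$ with intensity $\dd r\otimes\mu$, and put $\bz^{i,m}:=\Phi_m(e_i)$ and $\bu^i:=\Phi_\infty(e_i)$. Groups equal to $\mathbf0$ have no effect, so we may build $(\sigma_m,G_m)$ and $(\sigma_I,FI)$ from these points, all with the same fields $F^{i,j}$. The sum $\sum_m\sum_{r_i\le R}(|\bz^{i,m}-\bu^i|\wedge1)$ has finite mean. So a.s., for every $R$,
\[
\sum_{r_i\le R}|\bz^{i,m}-\bu^i|\to0 .
\]

\textbf{2. The arrivals.} Since $0\le m-L_m(R)\le\sum_{r_i\le R}|\bz^{i,m}|$, the difference $m-L_m(R)$ stays bounded. Hence $L_m/m\to1$ uniformly on $[0,R]$, and $B_m(R)\to R$ by \eqref{ratio}. Thus a.s., for all $i$ and $R$,
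\begin{equation}\label{arrivals}
t_i^m\to r_i\qquad\text{and}\qquad\sum_{r_i\le R}|\bv^{i,m}-\bu^i|\to0 .
\end{equation}

\textbf{3. The state at time $t$.} Fix $t\ge0$. For large $m$ we have $B_m(t+1)>t$, so only indices with $r_i\le t+1$ contribute at time $t$. A.s. no $r_i$ equals $t$, and \eqref{arrivals} gives $\sigma_m(t)\to\sigma_I(t)$.

By Campbell's formula and Lemma \ref{cont}, the expected number of pairs $(i,j)$ such that $F^{i,j}$ is discontinuous at $(u^i_j,t-r_i)$ is
\[
\sum_j\int I(\dd\bu)\int_0^\infty P\bigl(F\text{ is discontinuous at }(u_j,t-r)\bigr)\,\dd r=0 .
\]
So a.s. every term on the right of
\[
|G_m(t)-FI(t)|\le\sum_{r_i\le t+1}\sum_j\bigl|F^{i,j}(v_j^{i,m},t-t_i^m)-F^{i,j}(u_j^i,t-r_i)\bigr|
\]
tends to $0$. The terms are bounded by $v_j^{i,m}+u_j^i$, so the sum tends to $0$ by \eqref{arrivals} and dominated convergence.

We have shown that $(\sigma_m(t),G_m(t))\to(\sigma_I(t),FI(t))$ a.s. for each $t$. Finally, $|G_m(t)|\le\sigma_m(t)<m/2$ for large $m$, and then $m-\sigma_m(t)$ is the largest term in \eqref{spine}.
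\end{proof}

\subsection{Proof of Theorem \ref{main}}

Give $\mathcal E:=\mathbb R^{\{1,2,\dots,\infty\}}$ the product topology and a standard complete metric. By Scheff\'e's lemma,
\[
(x,\bs)\mapsto\Bigl(x-\sum_{i<k}s_i\Bigr)_{1\le k\le\infty}
\]
is a homeomorphism from $\mathbb R^+\times\ld$ onto a subspace of $\mathcal E$. The Skorohod topology depends only on the topology of the state space, and both this topology and convergence in law restrict to subspaces. It is therefore enough to prove that the images $Y^m$ of our processes converge in law to the image $Y$ of $(\sigma_I,FI)$. Their coordinates are
\[
Y_k^m=m-\sum_{i\le k}F_i^{(m)},\qquad 1\le k\le\infty .
\]
These are non-decreasing in time, because any $k$ particles descend from at most $k$ earlier ones.

By Lemmas \ref{aldous} and \ref{fdd}, it remains to show for each $k$ that
\[
\Delta_k^m:=Y_k^m(S_m+h_m)-Y_k^m(S_m)\to0\quad\text{in probability}.
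\]
Here $m\to\infty$ along a sequence, $h_m\to0$, and the $S_m$ are stopping times of $F^{(m)}$ bounded by some integer $R$.

\textbf{Case $k<\infty$.} Take the $k$ largest particles at time $S_m$. Their largest descendants at time $S_m+h_m$ are distinct. So $\Delta_k^m$ is at most the sum, over these $k$ particles, of the mass of the particle minus that of its largest descendant. If $S_m$ takes finitely many values, the fragmentation property gives
\[
E[\Delta_k^m\wedge1]\le k\,\omega(h_m).
\]
The bound extends to any bounded $S_m$ by approximation from above and right-continuity. It tends to $0$ by Lemma \ref{uniform}.

\textbf{Case $k=\infty$.} Fix an integer $N$. Once $h_m\le1/N$, monotonicity gives
\[
\Delta_\infty^m\le\max_{0\le l\le NR}\Bigl(Y_\infty^m\bigl(\tfrac{l+2}N\bigr)-Y_\infty^m\bigl(\tfrac lN\bigr)\Bigr).
\]
By Lemma \ref{fdd}, the right side converges in law to the same maximum for $Y_\infty$. But $Y_\infty$ is the continuous process \eqref{limitdust}, so that maximum tends to $0$ a.s. as $N\to\infty$. \qed

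\section{Appendix: proof of Proposition \ref{dust}}

As in \cite{H07}, two tagged points reduce the proposition to the following lemma. The proof of the lemma given there relies on Kesten's theorem on the points hit by a subordinator. We instead move one jump and then add one. Moving a jump is a simple case of the stratification method \cite{DLS}, which Bertoin, Lindner and Maller \cite{BLM} have applied to integrals of this kind.

\begin{lemma}\label{atoms}
Let $\xi$ be a subordinator without killing, with L\'evy measure $\Pi\ne0$, and let $f:[0,\infty)\to(0,\infty)$ be continuous and monotone. Then $\zeta:=\int_0^\infty f(\xi_r)\,\dd r$ satisfies $P(\zeta=t)=0$ for every finite $t$.
\end{lemma}

\begin{proof}
We may assume that $f$ is non-increasing, since otherwise $\zeta=\infty$. Adding a jump of size $y$ at time $s$ turns $\zeta$ into
\[
H(s,y):=\int_0^s f(\xi_r)\,\dd r+\int_s^\infty f(\xi_r+y)\,\dd r\ \le\ \zeta .
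\]
Mecke's formula \cite[Theorem 4.1]{LP}, applied to the Poisson process of jumps, states that for measurable $g\ge0$,
\begin{equation}\label{mecke}
E\sum_{s:\,\Delta\xi_s>0}g(s,\Delta\xi_s,\xi_{s-},\zeta)=E\iint g(s,y,\xi_s,H(s,y))\,\dd s\,\Pi(\dd y).
\end{equation}

For fixed $y$, the function $H(\cdot,y)$ is non-decreasing and, if finite, has right derivative $f(\xi_s)-f(\xi_s+y)$. So at most one $s$ satisfies both $H(s,y)=t$ and $f(\xi_s)\ne f(\xi_s+y)$. Taking $g(s,y,x,z)=\ind{z=t,\ f(x)\ne f(x+y)}$ in \eqref{mecke}, we find that $f\circ\xi$ is a.s. continuous on the event $\{\zeta=t\}$.

It follows that, a.s. on this event, $H(s,y)<t$ for all $s,y>0$. Indeed, equality would force $f(\xi_r+y)=f(\xi_r)$ for all $r\ge s$, by right-continuity. The continuous function $f\circ\xi$ would then be constant on a right neighbourhood of each $r\ge s$, hence on $[s,\infty)$, and $\zeta$ would be infinite.

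Since $H\le\zeta$, we conclude that $P(H(s,y)<t)\ge P(\zeta\le t)$. Choose $\delta>0$ with $\Pi((\delta,\infty))>0$, and let $N_R$ be the number of jumps larger than $\delta$ before time $R$. Then \eqref{mecke} gives
\[
E\bigl[N_R\ind{\zeta<t}\bigr]\ge E[N_R]\,P(\zeta\le t).
\]
As $R\to\infty$, the Poisson variables $N_R$ satisfy $N_R/E[N_R]\to1$ in $L^1$. Hence $P(\zeta<t)\ge P(\zeta\le t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dust}]
Let $U,U'$ be independent uniform points, independent of $O$. By \eqref{mass}, the sum of the squared jumps of $|F(a,\cdot)|$ has mean $a^2P(\zeta_U^a=\zeta_{U'}^a<\infty)$. We show that this probability is $0$.

Let $D_r$ be the event that $a\lambda_U(r)\le x_0$ and that $U,U'$ lie in different components of $O(r)$. Since $\lambda_U(r)\to0$, we have $P(D_r)\to1$. Condition on $D_r$ and on $(\lambda_U,\lambda_{U'})$ up to time $r$. Distinct components evolve independently, so $\zeta_U^a$ and $\zeta_{U'}^a$ are then independent. Moreover $\zeta_U^a-A_U^a(r)$ is an integral as in Lemma \ref{atoms}, with $f(y)=1/\tau(a\lambda_U(r)e^{-y})$, so the conditional law of $\zeta_U^a$ has no finite atom. Therefore $P(\zeta_U^a=\zeta_{U'}^a<\infty)\le1-P(D_r)\to0$.
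\end{proof}

\begin{thebibliography}{99}

\bibitem{A78} \textsc{D. Aldous}, Stopping times and tightness, \emph{Ann. Probab.} \textbf{6} (1978), pp. 335--340.

\bibitem{A91} \textsc{D. Aldous}, The continuum random tree I, \emph{Ann. Probab.} \textbf{19} (1991), pp. 1--28.

\bibitem{Be} \textsc{J. Berestycki}, Ranked fragmentations, \emph{ESAIM Probab. Statist.} \textbf{6} (2002), pp. 157--175.

\bibitem{B01} \textsc{J. Bertoin}, Homogeneous fragmentation processes, \emph{Probab. Theory Relat. Fields} \textbf{121} (2001), pp. 301--318.

\bibitem{B02} \textsc{J. Bertoin}, Self-similar fragmentations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{38} (2002), pp. 319--340.

\bibitem{BLM} \textsc{J. Bertoin, A. Lindner, R. Maller}, On continuity properties of the law of integrals of L\'evy processes, \emph{S\'eminaire de Probabilit\'es XLI}, Springer, 2008. arXiv:math/0604551.

\bibitem{BHJ} \textsc{G. Berzunza Ojeda, C. Holmgren, S. Janson}, A tightness criterion for fragmentations, arXiv:2507.05102 (2025, revised 2026).

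\bibitem{DLS} \textsc{Yu.A. Davydov, M.A. Lifshits, N.V. Smorodina}, \emph{Local Properties of Distributions of Stochastic Functionals}, American Mathematical Society, 1998.

\bibitem{H03} \textsc{B. Haas}, Loss of mass in deterministic and random fragmentations, \emph{Stochastic Process. Appl.} \textbf{106} (2003), pp. 245--277.

\bibitem{H07} \textsc{B. Haas}, Fragmentation processes with an initial mass converging to infinity, \emph{J. Theoret. Probab.} \textbf{20} (2007). Statement numbers refer to arXiv:math/0508616.

\bibitem{K} \textsc{O. Kallenberg}, \emph{Foundations of Modern Probability}, second edition, Springer, 2002.

\bibitem{LP} \textsc{G. Last, M. Penrose}, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{P17} \textsc{C. Pagnard}, Local limits of Markov branching trees and their volume growth, \emph{Electron. J. Probab.} \textbf{22} (2017). arXiv:1608.06968.

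\end{thebibliography}
\end{document}
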